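\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\reg}{{\rm reg}}
\newcommand{\sing}{{\rm sing}}

\begin{document}
\title{$\Q$-Smoothings of Fano Threefolds without Elephants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a Fano threefold with terminal singularities. A conjecture of Alt{\i}nok, Brown and Reid says that $X$ deforms to a threefold with only quotient singularities. We prove this for prime Fano threefolds with no anticanonical divisor, with the possible exception of five baskets, and in particular in every degree greater than $1/20$. We prove it also, in any Picard rank, whenever every prime divisor imposes at least three conditions on $|-6K_X|$.
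\end{abstract}

\section{Introduction}
This paper concerns the case of the $\Q$-smoothing conjecture left open in \cite{S1,S2,S3}. We work over $\C$ and use the following terms.

\begin{dfn}
A {\it terminal Fano threefold} is a projective threefold $X$ with terminal singularities and with $-K_X$ ample. Its {\it degree} is $(-K_X)^3$. It is {\it prime} if $K_X$ generates its Weil divisor class group. An {\it elephant} is a member of $|-K_X|$. A {\it $\Q$-smoothing} of $X$ is a proper flat family over a disc whose central fibre is $X$ and whose other fibres have only cyclic quotient singularities.
\end{dfn}

Every terminal Fano threefold is conjectured to have a $\Q$-smoothing; see \cite[4.8.3]{ABR}, \cite[Conjecture 1.4]{S1} and, more recently, \cite[Conjecture 2.21]{HS}. Namikawa \cite{Nam} proved this for Gorenstein $X$, and Minagawa \cite{Min} when $-K_X$ is $\Q$-linearly equivalent to a Cartier divisor. Sano \cite[Theorem 1.1]{S2} showed that every $X$ deforms to a threefold whose singularities are quotient singularities or of the single type
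\begin{equation}\label{A}
A_{1,2}/4:\qquad (x^2+y^2+z^3+u^2=0)/\mu_4(1,3,2,1).
\end{equation}
The coboundary map on which his method rests vanishes for this singularity \cite[Theorem 1.3]{S2}. He removed such points when $X$ has an elephant with isolated singularities \cite[Theorem 1.3]{S3}.

A terminal Fano threefold need not have an elephant at all \cite{IF}, and it is this case that we treat. We write $(b,r)$ for the point $\frac1r(1,-1,b)$ of Reid's basket, with $0<b\le r/2$.

\begin{thm}\label{main1}
Let $X$ be a prime terminal Fano threefold with no elephant. Then $X$ has a $\Q$-smoothing, unless possibly its basket is one of the following:
\[
\begin{array}{lll}
&\text{basket}&\text{degree}\\ \hline
{\rm(i)}&\{5\times(1,2),\ 2\times(1,3),\ (1,4),\ (2,7)\}&1/84\\
{\rm(ii)}&\{2\times(1,2),\ (1,3),\ (1,4),\ 3\times(2,5)\}&1/60\\
{\rm(iii)}&\{5\times(1,2),\ (1,3),\ (1,4),\ (3,10)\}&1/60\\
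{\rm(iv)}&\{4\times(1,2),\ 2\times(1,3),\ 2\times(1,4),\ (2,5)\}&1/30\\
{\rm(v)}&\{9\times(1,2),\ (1,4),\ (1,5)\}&1/20.
\end{array}
\]
In particular, $X$ has a $\Q$-smoothing if $(-K_X)^3>1/20$.
\end{thm}

We deduce this from a criterion which makes no assumption on the class group or on elephants.

\begin{thm}\label{main2}
Let $X$ be a terminal Fano threefold such that
\begin{equation}\label{three}
h^0(X,-6K_X-F)\le h^0(X,-6K_X)-3\quad\text{for every prime divisor }F\subset X.
\end{equation}
Then $X$ has a $\Q$-smoothing.
\end{thm}

The condition \eqref{three} says that no surface lies in the base locus of $|-6K_X|$ or is mapped by this system into a line. Nothing is required of the singularities of its members. The recent smoothing theorems of \cite{Ten,Ima} are for Gorenstein varieties and do not apply to \eqref{A}.

These theorems do not prove the whole conjecture. Among threefolds without elephants they leave open the five baskets above, and the non-prime threefolds for which \eqref{three} fails.

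The idea of the proof is as follows. Suppose that no first-order deformation of $X$ moves a point $p$ of type \eqref{A}. By duality there is then a class
\[
\eta\in H^1(X^\reg,\Omega^1\otimes K_X)
\]
which is non-zero near $p$ and zero near the other singular points. As in \cite{NS,Nam,S1} we should like to extend $\eta$ to a resolution and apply a vanishing theorem. But \eqref{A} is a cone on which $\eta$ has weight $-1$, and this prevents the extension. We therefore multiply $\eta$ by the $k^{\rm th}$ roots of those sections of $-kK_X$ which have weight at least $k$ at $p$. The product does extend. The price is that the ample divisor $-K_X$ is replaced by a divisor which is only free and big, and for which the vanishing holds only modulo the divisors contracted to points. These are controlled by $|-6K_X|$, because having weight at least $6$ at $p$ is a {\it single} linear condition on its members.

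In \S\ref{sect: cone} we study the cone \eqref{A} and prove the extension property. In \S\ref{sect: van} we prove the vanishing theorem. In \S\ref{sect: first} we combine the two; the main result there is Theorem \ref{thm: first}. In \S\ref{sect: baskets} we estimate anti-plurigenera. We prove Theorem \ref{main2} in \S\ref{sect: proof2} and Theorem \ref{main1} in \S\ref{sect: proof1}. In \S\ref{sect: remarks} we comment on the five baskets.

\section{The $A_{1,2}/4$ Cone}\label{sect: cone}
We begin with the standard facts we need about terminal threefold singularities \cite{Reid,Sch,S1,S2}. They are isolated and Cohen--Macaulay, and their index-one covers are hypersurfaces. Their deformations are the quotients of the equivariant deformations of these covers. Small deformations are again terminal and have the same basket. The quotient singularities among them are rigid. If $X$ is a terminal threefold then its first-order deformations are parametrized by $H^1(X^\reg,\Theta)$, where $\Theta$ is the tangent sheaf. Those of a germ $(X,p)$ are parametrized by $H^1(U_p\setminus\{p\},\Theta)$, where $U_p$ is a small Stein neighbourhood of $p$.

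\begin{dfn}
Put $\Phi:=x^2+y^2+z^3+u^2$, $V:=(\Phi=0)\subset\C^4$ and $V^\reg:=V\setminus\{0\}$. Let $\C^*$ act on $(x,y,z,u)$ with {\it weights} $(3,3,2,3)$, and denote by $\xi$ the Euler vector field. Let $\mu_4$ act with {\it characters} $(1,3,2,1)\in(\Z/4)^4$. The latter action is free on $V^\reg$. The generator
\[
\varpi:=\operatorname{Res}\,(dx\wedge dy\wedge dz\wedge du/\Phi)
\]
of $K_V$ has weight $5$ and character $1$.

Let $p\in X$ be an $A_{1,2}/4$ point, and fix an isomorphism $(X,p)\cong(V/\mu_4,0)$. A section $s$ of $-mK_X$ near $p$ is of the form $g\,\varpi^{-m}$, with $g\in\cO_{V,0}$ of character $m$. We denote by $v(s)$ the lowest weight occurring in $g$, with $v(0)=\infty$. As $\C[V]$ is a graded domain, $v(ss')=v(s)+v(s')$.
\end{dfn}

The space $H^1(V^\reg,\Theta)$ is spanned by the deformations $\Phi+t$ and $\Phi+tz$. As $\Phi$ has character $2$, only the second is invariant. So the semi-universal deformation of $(X,p)$ is
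\begin{equation}\label{versal}
(\Phi+tz=0)/\mu_4,\qquad t\in(\C,0).
\end{equation}
For $t\ne0$ the hypersurface is non-singular, and the quotient has one point $\frac14(1,3,1)$ and one point $\frac12(1,1,1)$. In particular, the basket of $(X,p)$ contains $(1,4)$.

We count the conditions imposed by $v$.

\begin{lem}\label{lem: count}
Let $p\in X$ be an $A_{1,2}/4$ point.
\begin{itemize}
\item[\bf(a)] Every local section $s$ of $-K_X$ has $v(s)\ge3$.
\item[\bf(b)] On local sections of $-6K_X$ the inequality $v(s)\ge6$ is one linear condition.
\item[\bf(c)] On local sections of $-mK_X$ the inequality $v(s)>m$ amounts to $m^3/216+O(m^2)$ linear conditions.
\end{itemize}
\end{lem}
\begin{proof}
The monomials of weight less than $6$ are $1,z,z^2$, of characters $0,2,0$, and $x,y,u,xz,yz,uz$, which have odd characters and weights at least $3$. This proves (a). It shows also that a function of character $2$ has weight at least $6$ if and only if its coefficient of $z$ vanishes, which is (b).

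The monomials $x^ay^bz^cu^e$ with $e\in\{0,1\}$ form a basis of $\C[V]$. Those of weight at most $m$ number $m^3/54+O(m^2)$. Prescribing the character prescribes $a$ modulo $4$, which gives (c).
\end{proof}

We describe next the group dual to the deformations of $(X,p)$. Put
\[
g_1:=x^4,\quad g_2:=y^4,\quad g_3:=z^6,\quad g_4:=u^4.
\]
These are $\mu_4$-invariant functions of weight $12$, and the affine open sets $V_i:=(g_i\ne0)$ cover $V^\reg$. They generate an ideal $\mathfrak a\subset\cO_{X,p}$ of finite colength, which we regard as an ideal sheaf on $X$.

\begin{prop}\label{prop: cocycle}
The space $H^1(U_p\setminus\{p\},\Omega^1\otimes K_X)$ is one-dimensional. It is spanned by a $\mu_4$-invariant \v Cech cocycle $(\theta_{ij}\otimes\varpi)$, where each $\theta_{ij}$ is a regular $1$-form on $V_i\cap V_j$, homogeneous of weight $-1$ and with $\theta_{ij}(\xi)=0$.
\end{prop}
\begin{proof}
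By local duality \cite{BS}, $H^1(V^\reg,\Omega^1\otimes K_V)$ is dual to $H^1(V^\reg,\Theta)$. This holds for the algebraic cone, equivariantly under $\C^*\times\mu_4$, and also for a Stein neighbourhood of its vertex. In particular the algebraic and analytic groups agree.

The invariant part of $H^1(V^\reg,\Theta)$ is spanned by the class of $\Phi+tz$, which has weight $2-6=-4$. The invariant part of the dual is therefore spanned by a class of weight $4$. Represent it by an invariant homogeneous cocycle $(\theta_{ij}\otimes\varpi)$. Then $\theta_{ij}$ has weight $4-5=-1$.

The functions $\theta_{ij}(\xi)$ form a cocycle of weight $-1$. Since $V$ has depth $3$ we have $H^1(V^\reg,\cO)=0$. So $\theta_{ij}(\xi)=h_j-h_i$, where $h_i$ is regular on $V_i$ and has the same weight and character as $\theta_{ij}$. As $dh_i(\xi)=-h_i$, the cohomologous cocycle $\theta_{ij}+dh_j-dh_i$ annihilates $\xi$.
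\end{proof}

The following is the extension property mentioned in the introduction.

\begin{prop}\label{prop: extend}
Let $W$ be a complex manifold of dimension $3$, and $f:W\to U_p$ a holomorphic map such that $\mathfrak a\cO_W$ is invertible. Denote by $W_i\subset W$ the open set on which $f^*g_i$ generates $\mathfrak a\cO_W$. Let $s$ be a section of $-kK_X$ on $U_p$ with $v(s)\ge k$. Let $\tau$ be a holomorphic section of $f^*(-K_X)$ on $W\setminus f^{-1}(p)$ with $\tau^k=f^*s$. Then the $1$-form $\tau\cdot f^*(\theta_{ij}\otimes\varpi)$ extends holomorphically to $W_i\cap W_j$.
\end{prop}
\begin{proof}
The set $f^{-1}(p)$ is a divisor, and by Hartogs' theorem it suffices to work near its non-singular points in $W_i\cap W_j$. Take there a polydisc with coordinates $(w_1,w_2,w_3)$ in which $f^{-1}(p)=(w_1=0)$, and pass to the cover $w_1=\zeta^{12}$.

On this cover $f$ lifts, for $\zeta\ne0$, to a map $h$ into $V^\reg$. Also $f^*g_i$, being a unit times a power of $w_1$, has a holomorphic twelfth root $\rho$. Using the $\C^*$ action put $h_0:=\rho^{-1}\cdot h$. The fourth or sixth powers of the coordinates of $h_0$ are the holomorphic functions $f^*(g_l/g_i)$. So $h_0$ extends holomorphically across $\zeta=0$. Since $g_i\circ h_0=1$ and $g_j\circ h_0$ is a unit, it takes its values in $V_i\cap V_j$.

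As $\theta_{ij}$ has weight $-1$ and annihilates $\xi$, we have
\[
h^*\theta_{ij}=\rho^{-1}h_0^*\theta_{ij}.
\]
Write $s=g\,\varpi^{-k}$ and $\tau=\tau'\varpi^{-1}$. Then $\tau'^k=g(\rho\cdot h_0)$, which is $O(|\rho|^k)$ because $v(s)\ge k$. Thus $\tau'/\rho$ is locally bounded. The pull-back of our form is $(\tau'/\rho)\,h_0^*\theta_{ij}$, which is therefore holomorphic.

Write the original form as $\sum a_l\,dw_l$, with $a_l$ holomorphic for $w_1\ne0$. We have shown that $|w_1|^{11/12}|a_1|$, $|a_2|$ and $|a_3|$ are locally bounded. So the $a_l$ all extend across $w_1=0$.
\end{proof}

\section{A Vanishing Theorem}\label{sect: van}
The Akizuki--Nakano theorem fails for line bundles which are only free and big. De Cataldo and Migliorini \cite{dCM} proved that it holds when the associated map is semismall. We need a variant for threefolds in which divisors may be contracted to points. We begin with its topological part.

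\begin{lem}\label{lem: H4}
Let $Y$ be a non-singular threefold and $\psi:Y\to Z$ a proper birational morphism to an affine variety. Then $H_4(Y,\Q)$ is spanned by the prime divisors which $\psi$ contracts to points.
\end{lem}
\begin{proof}
The sheaf $R^j\psi_*\Q$ is constructible. Its support has dimension at most $1$ for $j\ge1$, and is finite for $j\ge3$. A constructible sheaf on an affine variety has no cohomology above the dimension of its support \cite[Theorem 3.1.13]{Laz}. So $H^{4-j}(Z,R^j\psi_*\Q)=0$ for $j=0,1,2,3$. By the Leray spectral sequence the map
\[
H^4(Y,\Q)\to H^0(Z,R^4\psi_*\Q)=\bigoplus_{z\in Z}H^4(\psi^{-1}(z),\Q)
\]
is then injective. The statement is the dual of this.
\end{proof}

\begin{thm}\label{thm: van}
Let $W$ be a non-singular projective threefold, $\phi:W\to\PP^d$ a morphism with three-dimensional image, and $A:=\phi^*\cO(1)$. Let $E$ be the union of the prime divisors $E_1,\dots,E_n$ which $\phi$ contracts to points. Then the restriction map
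\[
H^1(W,\Omega^1_W\otimes A^{-1})\to H^1(W\setminus E,\Omega^1_W\otimes A^{-1})
\]
is zero.
\end{thm}
\begin{proof}
Let $H\subset W$ be the inverse image of a general hyperplane. It is non-singular, irreducible and disjoint from $E$. As $A|_H$ is nef and big, $H^0(H,\cO_H(-H))=0$. The residue sequence
\[
0\to\Omega^1_W(-H)\to\Omega^1_W(\log H)(-H)\to\cO_H(-H)\to0
\]
gives therefore an injection
\begin{equation}\label{inj}
H^1(W,\Omega^1_W(-H))\hookrightarrow H^1(W,\Omega^1_W(\log H)(-H))=\operatorname{gr}^1_FH^2_c(W\setminus H,\C).
\end{equation}
The equality comes from the degeneration of the Hodge spectral sequence for the pair $(W,H)$; see \cite{PS}.

The Stein factorization of $W\setminus H\to\C^d$ is a proper birational morphism to an affine variety. By Lemma \ref{lem: H4} and Poincar\'e duality, $H^2_c(W\setminus H,\C)$ is spanned by the classes $[E_l]$. These lie in $F^1$, and so span $\operatorname{gr}^1_F$.

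Since $E_l$ does not meet $H$, its cycle class lies in
\[
H^1_{E_l}(W,\Omega^1_W)=H^1_{E_l}(W,\Omega^1_W(-H)).
\]
It thus defines an element $c_l\in H^1(W,\Omega^1_W(-H))$ which vanishes on $W\setminus E$ and which \eqref{inj} maps to $[E_l]$. As \eqref{inj} is injective, the $c_l$ span $H^1(W,\Omega^1_W(-H))$.
\end{proof}

\section{First-Order Deformations}\label{sect: first}
In this section $X$ is a terminal Fano threefold and $p\in X$ an $A_{1,2}/4$ point. We begin by producing the obstruction class.

\begin{lem}\label{lem: dual}
Suppose that every first-order deformation of $X$ is trivial at $p$. Then there exists $\eta\in H^1(X^\reg,\Omega^1\otimes K_X)$ which is non-zero on $U_p\setminus\{p\}$, and zero on $U_q\setminus\{q\}$ for every other $q\in X^\sing$.
\end{lem}
\begin{proof}
Denote by $\cF$ the reflexive extension to $X$ of $\Omega^1_{X^\reg}\otimes K_X$. The dualizing sheaf $\omega_X$ has depth $3$, so restriction to the regular locus gives isomorphisms
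\[
\operatorname{Ext}^1(\cF,\omega_X)\cong H^1(X^\reg,\Theta),\qquad
\mathcal Ext^1(\cF,\omega_X)_p\cong H^1(U_p\setminus\{p\},\Theta).
\]
By hypothesis the natural map from the first group to the second is zero. By Serre duality and local duality, its transpose is the natural map $H^2_p(X,\cF)\to H^2(X,\cF)$, which is therefore zero too. Consider the exact sequence
\[
H^1(X^\reg,\cF)\to\bigoplus_{q\in X^\sing}H^2_q(X,\cF)\to H^2(X,\cF).
\]
Here $H^2_q(X,\cF)\cong H^1(U_q\setminus\{q\},\cF)$. For $q=p$ this is one-dimensional by Proposition \ref{prop: cocycle}, and a generator lifts to the class $\eta$ we want.
\end{proof}

\begin{dfn}
For $m\ge0$ put
\[
R_m:=\{s\in H^0(X,-mK_X):v(s)\ge m\},
\]
so that $R_mR_{m'}\subseteq R_{m+m'}$. For a prime divisor $F\subset X$ denote by $R_m|_F$ the quotient of $R_m$ by the sections vanishing along $F$.
\end{dfn}

Thus $\dim R_m|_F\ge2$ means that $F$ is not in the base locus of $R_m$ and is not contracted to a point by the associated map.

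\begin{thm}\label{thm: first}
Suppose that
\begin{itemize}
\item[\bf(a)] for some $l\ge1$ there is a non-zero $s\in H^0(X,-lK_X)$ with $v(s)>l$; and
\item[\bf(b)] for some $m\ge1$ we have $\dim R_m|_F\ge2$ for every prime divisor $F\subset X$.
\end{itemize}
Then some first-order deformation of $X$ is non-trivial at $p$.
\end{thm}
\begin{proof}
We first replace (a) and (b) by a single linear system. Choose a multiple $b$ of $m$ such that $-bK_X$ is Cartier and very ample, and put $k:=b(l+1)$. By (a) we have
\[
s^b\cdot H^0(X,-bK_X)\subseteq R_k,
\]
so $R_k$ defines a birational map. Also $R_k$ contains the $(k/m)^{\rm th}$ powers of the elements of $R_m$. So by (b) we have $\dim R_k|_F\ge2$ for every prime divisor $F$.

We next extract roots. Take a basis $s_0,\dots,s_d$ of $R_k$ and a non-zero rational section $e$ of $-K_X$, and write $s_\nu=h_\nu e^k$ with $h_\nu\in\C(X)$. Adjoin to $\C(X)$ a $k^{\rm th}$ root of each $h_\nu$. Choose a non-singular projective model $W$ of the resulting field such that the maps
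\[
f:W\to X,\qquad \phi:=(h_0^{1/k}:\dots:h_d^{1/k}):W\to\PP^d
\]
are morphisms and $\mathfrak a\cO_W$ is invertible. The composite of $\phi$ with the $k^{\rm th}$ power map of $\PP^d$ equals the composite of $f$ with the map defined by $R_k$. So $\phi$ has three-dimensional image. Let $A$ and $E$ be as in Theorem \ref{thm: van}. Since $\dim R_k|_F\ge2$ for every $F$, no component of $E$ is mapped by $f$ onto a divisor; that is,
\begin{equation}\label{small}
\dim f(E)\le1.
\end{equation}

Put $W':=f^{-1}(X^\reg)$. On $W'$ the section $\tau_\nu:=h_\nu^{1/k}f^*e$ of $f^*(-K_X)$ is regular, because $\tau_\nu^k=f^*s_\nu$. Denote by $t_0,\dots,t_d$ the coordinate sections of $A$. They have no common zero and are proportional to the $\tau_\nu$. So there is a section $\tau$ of $f^*(-K_X)\otimes A^{-1}$ on $W'$ with $\tau_\nu=\tau t_\nu$ for all $\nu$. It vanishes only over the base locus of $R_k$.

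Suppose now that the conclusion is false, and take $\eta$ as in Lemma \ref{lem: dual}. Put
\[
\alpha:=\tau\cdot f^*\eta\in H^1(W',\Omega^1_W\otimes A^{-1}).
\]
We show that $\alpha$ extends to $W$. The obstruction lies in the sum over $q\in X^\sing$ of the local cohomology groups $H^2_{f^{-1}(q)}(W,\Omega^1_W\otimes A^{-1})$. It suffices therefore to extend $\alpha$ from $f^{-1}(U_q\setminus\{q\})$ to $f^{-1}(U_q)$ for each $q$. For $q\ne p$ the class to be extended is zero. For $q=p$ it is, up to a constant, the class of the cocycle $\tau\cdot f^*(\theta_{ij}\otimes\varpi)$, with $\theta_{ij}$ as in Proposition \ref{prop: cocycle}. By Proposition \ref{prop: extend}, applied to each $\tau_\nu$, the product of this cocycle with each $t_\nu$ extends to $W_i\cap W_j$. The $t_\nu$ generate $A$, so the cocycle itself extends. As the $W_i$ cover $f^{-1}(U_p)$, this gives the required extension.

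By Theorem \ref{thm: van}, $\alpha$ vanishes on $W'\setminus E$. Denote by $U'\subset X^\reg$ the complement of $f(E)$, of the base locus of $R_k$, and of the locus over which $f$ is not finite. Each of these three sets has dimension at most $1$, the first by \eqref{small}. On $f^{-1}(U')$ the section $\tau$ is nowhere zero, so
\[
f^*\eta=0\quad\text{in }H^1(f^{-1}(U'),\Omega^1_W\otimes f^*K_X).
\]
Over $U'$ the map $f$ is a finite morphism of non-singular varieties. The trace map $f_*\Omega^1_W\to\Omega^1_{U'}$ divided by $\deg f$ is a left inverse to the pull-back. Hence $\eta|_{U'}=0$.

Finally $X^\reg\setminus U'$ has codimension at least $2$ in the manifold $X^\reg$. So restriction to $U'$ is injective on $H^1$ of any locally free sheaf. Thus $\eta=0$, which is a contradiction.
\end{proof}

We restate the two hypotheses in a form which does not involve $p$.

\begin{cor}\label{cor: first}
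Suppose that \eqref{three} holds, and that $X$ either has an elephant or has degree greater than $1/36$. Then some first-order deformation of $X$ is non-trivial at $p$.
\end{cor}
\begin{proof}
If $X$ has an elephant then hypothesis (a) of Theorem \ref{thm: first} holds with $l=1$, by Lemma \ref{lem: count}(a). In general
\[
h^0(X,-lK_X)=(-K_X)^3\,l^3/6+O(l^2).
\]
So if the degree exceeds $1/36$ then (a) holds for large $l$, by Lemma \ref{lem: count}(c).

By Lemma \ref{lem: count}(b) the subspace $R_6\subseteq H^0(X,-6K_X)$ has codimension at most $1$. So \eqref{three} implies hypothesis (b) with $m=6$.
\end{proof}

\section{Baskets}\label{sect: baskets}
In this section $X$ is a terminal Fano threefold with no elephant. We put $P_m:=h^0(X,-mK_X)$, so that $P_0=1$ and $P_1=0$. All sums without indices run over the pairs $(b,r)$ of the basket of $X$.

Reid's Riemann--Roch formula \cite{Reid} and the Kawamata--Viehweg vanishing theorem give, for $m\ge1$,
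\begin{equation}\label{RR}
P_m-P_{m-1}=\frac{m^2}2(-K_X)^3+2-\sum\frac{\overline{mb}\,(r-\overline{mb})}{2r},
\end{equation}
where the bar denotes the residue modulo $r$. We manipulate this in the manner of Chen and Chen \cite[\S\S2, 4]{CC}. We use also the following part of their classification.

\begin{thm}[Theorem 3.5 and Table A of \cite{CC}]\label{thm: CC}
Suppose that $P_2=P_3=0$ and that the basket contains $(1,4)$. Then it is one of {\rm(i)--(iv)} in Theorem \ref{main1}. For each of these four baskets $P_6\le2$. \qed
\end{thm}

\begin{lem}\label{lem: basket}
Suppose that the basket contains $(1,4)$ and is none of {\rm(i)--(v)}. Then $(-K_X)^3\ge1/12$, and $P_6\ge P_j+3$ for $j=0,\dots,4$.
\end{lem}
\begin{proof}
Equation \eqref{RR} with $m=1$ reads
\begin{equation}\label{deg}
(-K_X)^3=\sum\frac{b(r-b)}r-6.
\end{equation}
Write $a^+:=\max(a,0)$. Then
\[
\frac{\overline{mb}\,(r-\overline{mb})}{2r}=\frac{mb(r-mb)}{2r}+\sum_{l\ge1}(mb-lr)^+.
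\]
Substituting this and \eqref{deg} into \eqref{RR} we get
\[
P_m-P_{m-1}=2-3m^2+\sum\Bigl(\binom m2b-\sum_{l\ge1}(mb-lr)^+\Bigr).
\]
In particular $P_2=\sum b-10$. Combining the cases $m=2,\dots,6$ we find
\begin{align}
P_3&=3P_2-5+\textstyle\sum\lambda_3,\label{P3}\\
P_4&=P_2+2P_3-1+\textstyle\sum\lambda_4,\label{P4}\\
P_6&=P_4+5P_3-4+\textstyle\sum\lambda_6,\label{P6}
\end{align}
where the contribution of $(b,r)$ depends as follows on the interval containing $b/r$:
\[
\begin{array}{c|cccccc}
&(0,\frac16]&[\frac16,\frac15]&[\frac15,\frac14]&[\frac14,\frac13]&[\frac13,\frac25]&[\frac25,\frac12]\\[2pt] \hline
\lambda_3&b&b&b&b&r-2b&r-2b\\
\lambda_4&b&b&b&r-3b&0&0\\
\lambda_6&5b&r-b&2r-6b&2r-6b&3b-r&r-2b
\end{array}
\]
All the entries are non-negative, and the pair $(1,4)$ contributes $(\lambda_3,\lambda_4,\lambda_6)=(1,1,2)$.

In the same way $12(-K_X)^3-(P_4-P_2-1)$ is a sum over the basket. With $\beta:=b/r$, its terms are
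\[
3r\beta(1-4\beta),\qquad r(4\beta-1)(1-3\beta),\qquad 2r(3\beta-1)(1-2\beta)
\]
for $\beta$ in $(0,\frac14]$, $[\frac14,\frac13]$ and $[\frac13,\frac12]$ respectively. These are non-negative, so as in \cite[(4.1)]{CC} we have
\begin{equation}\label{vol}
12(-K_X)^3\ge P_4-P_2-1.
\end{equation}

Suppose first that $P_3\ge1$. By \eqref{P4} we have $P_4\ge P_2+2P_3$. So $P_4$ is the largest of $P_0,\dots,P_4$, and by \eqref{vol} the degree is at least $1/12$. By \eqref{P6} we have $P_6\ge P_4+5P_3-2\ge P_4+3$.

Suppose now that $P_3=0$. Theorem \ref{thm: CC} excludes $P_2=0$. So \eqref{P3} implies $P_2=1$ and $\sum\lambda_3=2$. The only pair with $\lambda_3=0$ is $(1,2)$. The basket consists therefore of copies of $(1,2)$, one pair $(1,4)$, and one further pair $(b,r)$ with $b=1$ or $r-2b=1$. As $P_2=1$, the first entries of all the pairs add up to $11$. So \eqref{deg} becomes
\[
(-K_X)^3=\frac{b(r-2b)}{2r}-\frac14.
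\]
This would be negative if $r-2b=1$. Hence $b=1$ and $(-K_X)^3=\frac14-\frac1r$, which implies $r\ge5$. The case $r=5$ is the basket (v). For $r\ge6$ the degree is at least $1/12$, and \eqref{P4} and \eqref{P6} give $P_4=2$ and $P_6=5$.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sect: proof2}
We recall the two results of Sano which we use.

\begin{thm}[Theorem 1.7 of \cite{S1}; Theorem 1.1 of \cite{S2}]\label{thm: Sano}
Let $X$ be a terminal Fano threefold. Then its Kuranishi space is non-singular. Moreover $X$ has a deformation over a disc whose general fibre has only quotient singularities and $A_{1,2}/4$ singularities. \qed
\end{thm}

Let $X$ satisfy \eqref{three}, and let $\cX\to(S,o)$ be its Kuranishi family. We take $S$ to be a ball so small that the fibres $X_t$ are terminal Fano threefolds with the same basket as $X$, and that the family is versal at every point of $S$ \cite{Bin}.

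\begin{lem}\label{lem: open}
After making $S$ smaller, every $X_t$ satisfies \eqref{three}.
\end{lem}
\begin{proof}
Locally $\cO(-6K_{\cX/S})$ is an eigensheaf of a flat family of index-one covers. It is therefore flat over $S$ and restricts to $\cO(-6K_{X_t})$ on each fibre. By the Kawamata--Viehweg vanishing theorem the spaces $H^0(X_t,-6K_{X_t})$ form a vector bundle on $S$. Its rank is at least $3$ by \eqref{three}.

Denote by $G\to S$ the Grassmann bundle of subspaces of codimension $2$. The base loci of these subspaces form a closed analytic subset of $G\times_S\cX$, which is proper over $G$. The points of $G$ whose base locus has dimension at least $2$ form therefore a closed set. As $G\to S$ is proper, its image in $S$ is closed. This image is the set of $t$ for which $X_t$ does not satisfy \eqref{three}, and it does not contain $o$.
\end{proof}

Denote by $B\subseteq S$ the set of $t$ for which $X_t$ has a point which is not a quotient singularity. It is the image of the relative singular loci of the families of index-one covers. These loci are finite over $S$, so $B$ is a closed analytic subset. We show that $B\ne S$.

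By Theorem \ref{thm: Sano} there is some $t\in S$ such that $X_t$ has only quotient singularities and $A_{1,2}/4$ points $p_1,\dots,p_n$. If $n=0$ we are done. Otherwise the basket of $X_t$ contains $(1,4)$. By Lemma \ref{lem: open}, $X_t$ satisfies \eqref{three}, and in particular $h^0(X_t,-6K_{X_t})\ge3$.

If $X_t$ has no elephant then by Theorem \ref{thm: CC} its basket is none of (i)--(iv). So its degree is either $1/20$, in the case (v), or at least $1/12$ by Lemma \ref{lem: basket}. Thus Corollary \ref{cor: first} applies to each $p_i\in X_t$, whether or not there is an elephant.

The family induces for each $i$ a germ $\kappa_i:(S,t)\to(\C,0)$ to the base of \eqref{versal}. As the family is versal at $t$, Corollary \ref{cor: first} shows that $d\kappa_i\ne0$. So there is a point $t'$ near $t$ at which none of $\kappa_1,\dots,\kappa_n$ vanishes. Since the quotient singularities of $X_t$ are rigid, $X_{t'}$ has only quotient singularities; that is, $t'\notin B$.

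Thus $B$ is a proper analytic subset of the ball $S$. Choose a disc through $o$ which meets $B$ at most in $o$. The restriction of $\cX$ to it is a $\Q$-smoothing of $X$. \qed

\section{Proof of Theorem \ref{main1}}\label{sect: proof1}
Let $X$ be a prime terminal Fano threefold with no elephant, whose basket is none of (i)--(v). If the basket does not contain $(1,4)$ then no small deformation of $X$ has an $A_{1,2}/4$ point, and Theorem \ref{thm: Sano} already gives a $\Q$-smoothing.

Suppose that it contains $(1,4)$, and let $F\subset X$ be a prime divisor. As $X$ is prime, $F\sim-kK_X$ for some integer $k\ge1$. As $X$ has no elephant, $k\ge2$. So $h^0(X,-6K_X-F)$ is either zero or one of $P_0,\dots,P_4$. By Lemma \ref{lem: basket} it is at most $P_6-3$. Thus \eqref{three} holds and Theorem \ref{main2} applies. \qed

\section{Remarks on Theorem \ref{main1}}\label{sect: remarks}
We do not know whether any terminal Fano threefold without elephants has one of the baskets (i)--(v). They escape the proof for different reasons. For (i)--(iii) the degree is less than $1/36$, so Lemma \ref{lem: count}(c) does not supply hypothesis (a) of Theorem \ref{thm: first}. For (iv) and (v) that hypothesis holds and only (b) is in doubt. For (v) the doubt concerns a single divisor, as we now show.

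\begin{prop}
Let $X$ be a prime terminal Fano threefold with no elephant and with basket {\rm(v)}, and let $p\in X$ be an $A_{1,2}/4$ point. Let $s$ span $H^0(X,-2K_X)$, and suppose that $v(s)=2$. Then some first-order deformation of $X$ is non-trivial at $p$.
\end{prop}
\begin{proof}
By \eqref{RR} we have $(P_1,\dots,P_6)=(0,1,0,2,2,4)$. The divisor $F_0:=(s=0)$ is prime, and every other prime divisor $F$ lies in $|-kK_X|$ with $k\ge4$. For such $F$ we have $h^0(X,-6K_X-F)\le1$, and so $\dim R_6|_F\ge2$.

Since $v(s)=2$, the elements of $R_m$ which vanish along $F_0$ are those of $sR_{m-2}$. If $\dim R_m|_{F_0}\le1$ for every $m$, then $\dim R_m$ grows at most linearly. But by Lemma \ref{lem: count}(c) it grows cubically, because $1/20>1/36$. So $\dim R_m|_{F_0}\ge2$ for some $m$. Hypothesis (b) of Theorem \ref{thm: first} then holds with $6m$ in place of $m$, and (a) holds as in the proof of Corollary \ref{cor: first}.
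\end{proof}

\end{document}
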